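\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}
\title{Linearizability of the Perturbed Burgers Equation to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the equation
$$
u_t=2uu_x+u_{xx}+\epsilon\,\Theta_1+\epsilon^2\Theta_2+\cdots ,
$$
with general long-wave corrections $\Theta_n$, is linearizable up to any given order in $\epsilon$. There are exactly $p(n+3)-p(n+1)-2$ obstacles at order $n$, where $p$ is the partition function. If they vanish, the linearizing transformation is given in closed form up to a local change of variable. If they do not, no transformation in a wide nonlocal class linearizes the equation, and it has no higher symmetry. The second-order conditions are written out. As an application, we prove the conjecture of Arsie, Lorenzoni and Moro that an integrable viscous conservation law is determined by its viscous central invariant, and we construct such a law for every nonvanishing invariant.
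\end{abstract}
\maketitle

\section{Introduction}

We consider the Burgers equation together with all its long-wave corrections,
\begin{equation}
u_t=K(u)=B(u)+\sum_{n\ge1}\epsilon^n\Theta_n(u),\qquad B(u)=2uu_x+u_{xx}.
\label{main}
\end{equation}
Write $D=\partial_x$ and $u_j=D^ju$, and give $u_j$ the weight $j+1$. Then $\Theta_n$ is an arbitrary polynomial of weight $n+3$ that vanishes for constant $u$. The first two are
\begin{align}
\Theta_1&=3\alpha_1u^2u_x+3\alpha_2uu_{xx}+3\alpha_3u_x^2+\alpha_4u_{xxx},\\
\Theta_2&=\beta_1u^3u_x+\beta_2u^2u_{xx}+\beta_3uu_x^2+\beta_4uu_{xxx}+\beta_5u_xu_{xx}+\beta_6u_{xxxx}.
\end{align}
All series in this paper are formal.

For $\epsilon=0$ the Hopf--Cole transformation linearizes Eq.~(\ref{main}). One may ask how far in $\epsilon$ this property survives if near-identity transformations are allowed, in the sense of Kodama~\cite{kodama,km}. Kraenkel, Pereira and de Rey Neto~\cite{kpr} answered this at first order. They showed that a substitution $u=w+\epsilon(\alpha w_x+\beta w^2+\gamma w_x\partial^{-1}w)$ leads to the Burgers hierarchy exactly when
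\begin{equation}
2\alpha_1-\alpha_2-2\alpha_3+\alpha_4=0 .
\label{c0}
\end{equation}
Fokas and Luo also studied the first-order problem, and later gave error estimates~\cite{fl}. Veksler and Zarmi~\cite{vz} traced the first-order obstacle to the interaction of fronts, and moved it into a correction that is partly computed numerically.

Higher orders have been examined from the side of symmetries. Arsie, Lorenzoni and Moro~\cite{alm} classified integrable viscous conservation laws through fifth order in a gradient expansion, and report a check by Ekstrand up to order twelve. They conjectured that a single function $a(u)$ determines the whole equation, and treated constant and linear $a$ exactly. We know of no proof of this conjecture. Recent progress on related classification problems~\cite{bxy,hi} concerns the dispersive case, in which $a=0$.

Here we solve the linearization problem at every order. We find all the linearizable equations, give a normal form for the others, and show that linearizability is equivalent to the existence of one higher symmetry (Theorem~1). The obstacles do not depend on an ansatz such as the one above. We then obtain the second-order conditions, and prove the conjecture of Ref.~\cite{alm} together with the matching existence statement (Theorem~2).

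Our main tool is the symbolic method of Gel'fand and Dikii, as developed by Sanders and Wang and by Mikhailov and Novikov~\cite{symb}. The use of resonances as obstructions goes back to Zakharov and Schulman~\cite{zs}, and that of approximate symmetries to Ref.~\cite{km}. Symbols are applied to a uniqueness problem for KdV-type hierarchies in Ref.~\cite{hi}. The transformation (\ref{lagrange}) below extends the reciprocal transformation of the Burgers hierarchy~\cite{ee,alm} to the higher times, in the spirit of the field-dependent coordinate changes of Ref.~\cite{cnt}.

\section{Linearizability Analysis}

\emph{Notation.} Let $\cA_m$ be the space of polynomials of weight $m$; its dimension is $p(m)$. The \emph{degree} of a monomial is its number of factors. We put $[P,Q]=P'[Q]-Q'[P]$, where the prime is the Fr\'echet derivative. The Burgers hierarchy consists of the commuting flows $F_m=DG_m$, with $F_2=B$ and
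\begin{equation}
G_m=(D+u)^m1=u^m+\tbinom m2u^{m-2}u_1+\cdots+u_{m-1}.
\end{equation}
A \emph{local transformation} is a substitution $u\to u+\sum_{n\ge1}\epsilon^n\phi_n$ with $\phi_n\in\cA_{n+1}$. It preserves the form of Eq.~(\ref{main}). The substitution $u\to u+\epsilon^n\phi$ changes $K$ by $\epsilon^n[B,\phi]+\cO(\epsilon^{n+1})$.

The \emph{symbol} $\hat\phi(\xi_1,\dots,\xi_j)$ of an expression $\phi$ of degree $j$ is the coefficient of $\eta_1\cdots\eta_j\,e^{(\xi_1+\cdots+\xi_j)x}$ in $\phi(\sum\eta_ie^{\xi_ix})$. This identifies the differential polynomials of degree $j$ with the symmetric polynomials in $j$ variables. Put $e_1=\sum\xi_i$ and $e_2=\sum_{i<l}\xi_i\xi_l$. Then $D$ multiplies symbols by $e_1$, and $[u_m,\,\cdot\,]$ multiplies them by
\begin{equation}
P_m=e_1^m-\sum_i\xi_i^m,\qquad P_2=2e_2 .
\end{equation}
We shall use three elementary facts.

(a) \emph{If $\phi\in\cA_{m+1}$, $m\ge1$, commutes with $B$, it is a multiple of $F_m$.} Indeed, subtract a multiple of $F_m$ to remove the linear term. The part of lowest degree of the remainder then satisfies $e_2\hat\phi=0$, so the remainder is zero.

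(b) \emph{If $\phi\in\cA_m$, $m\ge2$, and $\phi'[B]$ is a total derivative, then so is $\phi$.} Otherwise, subtract total derivatives until the part of lowest degree of $\phi$ is not one. This degree is at least two. Then $e_1$ divides $(\sum\xi_i^2)\hat\phi$ but neither factor, which is impossible.

(c) \emph{For $j\ge3$, $e_2$ is irreducible, divides every polynomial that vanishes on its real zeros, and does not divide $P_m$ for $m\ge3$.} The first two claims hold because $e_2$ is an indefinite quadratic form of rank $j$. For the third, the point $(2,2,-1,0,\dots,0)$ has $e_2=0$ and $P_m=3^m-2^{m+1}-(-1)^m>0$.

\medskip
\emph{A family of linearizable equations.} Take any two series
\begin{equation}
c(k)=\sum_{n\ge1}\epsilon^nc_nk^n,\qquad \omega(k)=k^2+\sum_{n\ge1}\epsilon^n\lambda_nk^{n+2}.
\end{equation}
We work with series in $\epsilon$ whose coefficients are polynomials in $q,w,w_1,\dots$, where $Dq=w$. For a polynomial $g(k)$, or a series of polynomials, let $G_g=e^{-q}g(D)e^q$, so that $G_{k^m}=G_m(w)$. Let $T_g$ be the derivation that commutes with $D$ and has $T_gq=G_g$. Since $T_ge^q=g(D)e^q$, all the $T_g$ commute. Note that $T_k=D$. With $Y=T_c$, we define
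\begin{equation}
u=Dv,\qquad v=\sum_{r\ge1}\frac1{r!}\,Y^{r-1}(q^r).
\label{lagrange}
\end{equation}
At first order this reads $u=w+\epsilon c_1(w^2+w_x\partial^{-1}w)$. We claim that, although it is nonlocal, it carries the Burgers hierarchy into local equations at all orders.

The map $E(P)=\sum_{r\ge0}v^rY^rP/r!$ is a ring homomorphism, and Lagrange's inversion formula states that $v=E(q)$. Differentiation gives
$$
T_gE(P)=E(T_gP)+(T_gv)\,E(YP).
$$
Taking $P=q$, solving for $T_gv$ and substituting back, we find
\begin{equation}
T_gv=E(V_g),\qquad T_gE=E\,\cT_g,\qquad V_g=\frac{G_g}{1-G_c},\qquad \cT_g=T_g+V_gY .
\end{equation}
In particular $u_j=E(\cT_k^{\,j}V_k)$. The series $\cT_k^{\,j}V_k=w_j+\cO(\epsilon)$ do not contain $q$. Hence the substitution $\tau:u_j\mapsto\cT_k^{\,j}V_k$ is invertible, and $H_g=\tau^{-1}(V_g)$ is a series of differential polynomials such that
\begin{equation}
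T_gv=H_g(u,u_1,\dots).
\label{H}
\end{equation}
Thus Eq.~(\ref{lagrange}) takes $w_t=DG_\omega$ into the local equation
\begin{equation}
u_t=L=DH_\omega ,
\end{equation}
while $y=we^{\partial^{-1}w}=De^q$ satisfies the linear equation $y_t=\omega(D)y$.

Everything here is homogeneous if $q$ and $\epsilon$ have weights $0$ and $-1$, so $L$ is of the form (\ref{main}). The flows $L_m=DH_{k^m}=F_m+\cO(\epsilon)$ commute with $L$, because the $T_g$ commute and the $u_j$ are algebraically independent.

The constants $c_n$ and $\lambda_n$ first occur at order $\epsilon^n$, where $v$ contains the term $\epsilon^nc_nqG_n$. By Eq.~(\ref{H}), they contribute $\lambda_nG_{n+2}+c_nr_n$ to $H_\omega$ at that order, with
\begin{equation}
r_n=\left(T_{k^2}-D^2-2wD\right)(qG_n)=-w^2G_n-2wDG_n .
\label{rn}
\end{equation}
Here we used $T_{k^2}G_n=(D^2+2wD)G_n$. From now on we write $r_n$ in the variable $u$. The polynomial $R_n=Dr_n$ has no linear term, and its quadratic part is $-2uu_{n+1}-2u_1u_n$.

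\medskip
\emph{The normal form.} Let $\cZ_n$ be the span of the monomials of weight $n+3$ of the form
\begin{equation}
u_{i_1}u_{i_2}\cdots u_{i_j},\qquad j\ge3,\qquad i_1\ge i_2=i_3\ge\cdots\ge i_j,\qquad i_1\ge1 .
\label{obst}
\end{equation}
For example, $\cZ_1$ is spanned by $u^2u_x$, and $\cZ_2$ by $u^2u_{xx}$ and $u^3u_x$. We claim that every $\Theta\in\cA_{n+3}$ vanishing on constants can be written uniquely as
\begin{equation}
\Theta=\lambda F_{n+2}+\gamma R_n+[B,\phi]+Z,
\label{split}
\end{equation}
with $\lambda,\gamma$ constants, $Z\in\cZ_n$, and $\phi\in\cA_{n+1}$ free of linear terms.

To see this, order the monomials of each degree lexicographically by $(i_1\ge i_2\ge\cdots)$. Multiplying a symbol by $e_2$ adds $(1,1,0,\dots,0)$ to its leading index. So the leading monomials of the brackets $[u_2,\phi]$ are exactly those with $i_2\ge1$ in degree two, and those with $i_2>i_3$ in higher degree. In particular,
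\begin{equation}
\text{no nonzero homogeneous part of an element of $\cZ_n$ has a symbol divisible by $e_2$.}
\label{nodiv}
\end{equation}
Now remove $u_{n+2}$ from $\Theta$ with $F_{n+2}$, and then $uu_{n+1}$ with $R_n$. Next remove, degree by degree and in decreasing order, all the leading monomials just described. This is possible because $[B,\phi]$ is $[u_2,\phi]$ plus terms of higher degree. None of these steps creates $u^{n+3}$, so what remains lies in $\cZ_n$.

For uniqueness, suppose that the right-hand side of Eq.~(\ref{split}) is zero. The coefficients of $u_{n+2}$ and $uu_{n+1}$ give $\lambda=\gamma=0$. If $\phi\neq0$, its part of lowest degree satisfies $2e_2\hat\phi+\hat Z=0$, contrary to (\ref{nodiv}). So $\phi=Z=0$. Counting dimensions in Eq.~(\ref{split}), we get
\begin{equation}
\dim\cZ_n=p(n+3)-p(n+1)-2=1,\,2,\,4,\,6,\,9,\,13,\dots
\label{count}
\end{equation}

We apply Eq.~(\ref{split}) successively for $n=1,2,\dots$ to the coefficient of $\epsilon^n$ in $K-L$, where $L$ is built from the constants already found. At each step we set $\lambda_n=\lambda$ and $c_n=\gamma$, and we remove the bracket by $u\to u-\epsilon^n\phi$. The result is the \emph{normal form}
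\begin{equation}
u_t=L+\sum_{n\ge1}\epsilon^nZ_n,\qquad Z_n\in\cZ_n .
\label{normal}
\end{equation}
We call the coefficients of $Z_n$ the \emph{obstacles} at order $n$. By construction,
\begin{equation}
Z_n=(\text{$\cZ_n$-component of }\Theta_n)+(\text{a polynomial in the coefficients of }\Theta_1,\dots,\Theta_{n-1}).
\label{affine}
\end{equation}
For $n=1$ one finds $Z_1=\frac32(2\alpha_1-\alpha_2-2\alpha_3+\alpha_4)u^2u_x$, which is the obstacle of Ref.~\cite{kpr}.

\medskip
\emph{Obstacles and general transformations.} We now show that a wider ansatz does not help. Let $\Xi_j\subset\mathbb R^j$ be the set on which no nonempty partial sum of the $\xi_i$ vanishes. Consider formal series
$$
z=\Phi(u)=\sum_{n\ge0}\sum_{j\ge1}\epsilon^n\Phi_n^{(j)}(u),
$$
whose term of degree $j$ is specified by a symmetric symbol, denoted by the same letter. We call $\Phi$ \emph{admissible} if $\Phi_0^{(1)}=1$ and each symbol is a polynomial in $x$ and $t$ whose coefficients are arbitrary continuous functions on $\Xi_j$. One may equally take all the $\xi_i$ imaginary.

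This class contains the Hopf--Cole map, Eq.~(\ref{lagrange}), and every near-identity transformation built from $u$, $x$, $t$, $D$ and arbitrarily nested integrations $\partial^{-1}$. The admissible series free of $x$ and $t$ form a group under substitution, and they can be substituted into any admissible series. We say that $\Phi$ \emph{linearizes} Eq.~(\ref{main}) up to order $N$ if
$$
\partial_t\Phi+\Phi'[K]=\Lambda(D)\Phi+\cO(\epsilon^{N+1})
$$
for some series $\Lambda(D)$ of differential operators with constant coefficients.

Suppose this holds, and that $Z_n$, with $n\le N$, is the first nonzero obstacle. Pass to the normal form, and then to the variable $y$ in which $L$ is linear. The equation becomes
$$
y_t=\omega(D)y+\epsilon^n\tilde Z(y)+\cO(\epsilon^{n+1}),
$$
where $\tilde Z$ and $Z_n$ have the same part of lowest degree. Regard $\Phi$ as an admissible series in $y$. In degree one we get $\Lambda(\xi)=\xi^2+\cO(\epsilon)$. In degree $j\ge2$ we get
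\begin{equation}
\Big[\partial_t+\sum_i\omega(\xi_i)-\Lambda(e_1+\partial_x)\Big]\Phi^{(j)}=-\epsilon^n\big(\Phi_0'[\tilde Z]\big)^{(j)}+\cO(\epsilon^{n+1}).
\label{homol}
\end{equation}
At $\epsilon=0$ the operator on the left is $M=-2e_2+\partial_t-2e_1\partial_x-\partial_x^2$. It multiplies the terms of highest total degree in $x,t$ by $-2e_2$, which is nonzero on a dense set. By continuity of the coefficients, $M$ is injective and preserves the degree in $x,t$.

Equation (\ref{homol}) therefore gives $\Phi^{(j)}=\cO(\epsilon^n)$ for all $j\ge2$. So $\Phi_0=y$ and $M\Phi_n^{(j)}=-\tilde Z^{(j)}$. It follows that $\Phi_n^{(j)}$ is free of $x$ and $t$, and that $2e_2\Phi_n^{(j)}=\tilde Z^{(j)}$ on $\Xi_j$.

Let $j\ge3$ be the lowest degree in $Z_n$. The corresponding symbol $\hat Z_n$ then vanishes at the zeros of $e_2$ in $\Xi_j$. Its product with all the partial sums vanishes at every real zero of $e_2$. By (c), $e_2$ divides $\hat Z_n$, which contradicts (\ref{nodiv}).

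\medskip
\emph{Obstacles and symmetries.} A \emph{higher symmetry up to order $N$} is a series $S=F_m+\sum_{r\ge1}\epsilon^rS_r$, with $m\ge3$ and $S_r\in\cA_{m+r+1}$, such that $[K,S]=\cO(\epsilon^{N+1})$. Local transformations preserve this notion.

Suppose that the normal form has such a symmetry, and that $Z_n$, with $n\le N$, is again the first nonzero obstacle. Subtract $L_m$ from $S$. If the difference starts at an order $r<n$, its leading coefficient commutes with $B$. By (a), it can be removed by subtracting a multiple of $\epsilon^rL_{m+r}$. Continuing in this way, we reach a remainder $\epsilon^n\tilde S+\cO(\epsilon^{n+1})$, with
$$
[B,\tilde S]=[F_m,Z_n].
$$
After subtracting a multiple of $F_{m+n}$, we may assume that $\tilde S$ has no linear term. The parts of lowest degree on the two sides then show that $e_2$ divides $P_m\hat Z_n$. By (c) it divides $\hat Z_n$, again contradicting (\ref{nodiv}).

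Conversely, if $Z_1=\cdots=Z_N=0$, the normal form agrees with $L$ up to order $N$. It is then linearized as above, and it has the symmetries $L_m$. We have proved our main result.

\medskip\noindent
\textbf{Theorem 1.} \emph{Every equation (\ref{main}) has the normal form (\ref{normal}). For $1\le N\le\infty$, the following statements are equivalent.}
\begin{enumerate}
\item[(i)] \emph{$Z_n=0$ for all $n\le N$.}
\item[(ii)] \emph{A local transformation followed by the substitution (\ref{lagrange}) takes the equation, up to order $N$, into a member $w_t=DG_\omega$ of the Burgers hierarchy.}
\item[(iii)] \emph{Some admissible transformation linearizes the equation up to order $N$.}
\item[(iv)] \emph{The equation has a higher symmetry up to order $N$ for one $m\ge3$.}
\item[(v)] \emph{It has such a symmetry for every $m\ge3$.}
\end{enumerate}
\emph{If they hold up to order $n-1$, they hold up to order $n$ exactly when $\Theta_n$ satisfies $p(n+3)-p(n+1)-2$ independent inhomogeneous linear equations.}

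\section{Conditions Beyond First Order}

The lowest obstacles can be found without constructing the transformation. Put $h=1-c$, and define two series $a$ and $f$ by
\begin{equation}
s=\frac{k}{h(k)},\qquad a(s)=\frac1{h(k)},\qquad f(s)=\frac{\omega(k)}{h(k)}.
\label{af}
\end{equation}
They have the form $a=1+\sum\epsilon^na_ns^n$ and $f=s^2+\sum\epsilon^nf_ns^{n+2}$.

Consider the constant state $w=k_0$, which corresponds to $u=\rho=k_0/h(k_0)$. On a small disturbance proportional to $e^{(k-k_0)x}$, the derivation $T_g$ acts as multiplication by $g(k)-g(k_0)$. Hence $\cT_g$ acts as multiplication by $g(k)-g(k_0)h(k)/h(k_0)$. The substitution $\tau$ turns $D$ into $\cT_k$ and the flow of $L$ into $\cT_\omega$. So the disturbances $e^{\xi x+\Omega t}$ of the state $\rho$ of $L$ obey
\begin{equation}
\xi=\frac{s-\rho}{a(s)},\qquad \Omega=\frac{f(s)-f(\rho)}{a(s)} .
\label{disp}
\end{equation}
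Lagrange's formula gives $s-\rho=\sum_{n\ge1}\xi^n(a^n)^{(n-1)}/n!$, with $a$ evaluated at $\rho$. Therefore $\Omega=\sum\Omega_n\xi^n$, where
\begin{equation}
\begin{gathered}
\Omega_1=f',\qquad \Omega_2=\tfrac12af'',\qquad \Omega_3=\tfrac12aa'f''+\tfrac16a^2f''',\\
\Omega_4=\tfrac1{12}(a^3)''f''+\tfrac13a^2a'f'''+\tfrac1{24}a^3f''''.
\end{gathered}
\label{omegas}
\end{equation}

Suppose that Eq.~(\ref{main}) is linearizable up to order two. To that order, some local transformation $\bar u(u)$ takes it into $L$. On constant states this transformation reduces to $\rho(u)=u+\epsilon b_1u^2+\epsilon^2b_2u^3$. On their small disturbances it is an invertible multiplier, so it preserves the dispersion relation. The expressions (\ref{omegas}), evaluated at $\rho(u)$, must then equal
$$
2u+3\epsilon\alpha_1u^2+\epsilon^2\beta_1u^3,\qquad 1+3\epsilon\alpha_2u+\epsilon^2\beta_2u^2,\qquad \epsilon\alpha_4+\epsilon^2\beta_4u,\qquad \epsilon^2\beta_6 .
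$$
Moreover, $\bar u$ is a conserved density. To this order it differs from $\rho(u)$ by a combination of $u_x$, $uu_x$ and $u_{xx}$, which is a total derivative. So $\rho'(u)K$ is a total derivative, and integration by parts gives
$$
\frac{d}{du}\left[\rho'\,(1+3\epsilon\alpha_2u+\epsilon^2\beta_2u^2)\right]=\rho'\,(3\epsilon\alpha_3+\epsilon^2\beta_3u)+\cO(\epsilon^3).
$$
Comparing coefficients in all these relations, we obtain
\begin{gather*}
3\alpha_1=3f_1+2b_1,\qquad 3\alpha_2=a_1+3f_1,\qquad 3\alpha_3=3\alpha_2+2b_1,\qquad \alpha_4=a_1+f_1,\\
\beta_1=4f_2+6f_1b_1+2b_2,\qquad \beta_2=a_2+6f_2+3a_1f_1+3\alpha_2b_1,\\
\beta_3=2\beta_2+6b_2+6b_1(2\alpha_2-\alpha_3),\\
\beta_4=2a_2+4f_2+a_1^2+5a_1f_1,\qquad \beta_6=a_2+f_2+a_1^2+2a_1f_1 .
\end{gather*}
Eliminating $a_i$, $b_i$ and $f_i$ leaves Eq.~(\ref{c0}) and
\begin{align}
6\beta_1-2\beta_2-2\beta_3+3\beta_4&=9(\alpha_1-\alpha_2)(2\alpha_1-\alpha_4),\label{c1}\\
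2\beta_2-5\beta_4+8\beta_6&=9(\alpha_4^2-2\alpha_2\alpha_4+\alpha_1\alpha_2).\label{c2}
\end{align}
When Eq.~(\ref{c0}) holds, Theorem 1 says that the $\beta_i$ of the linearizable equations fill an affine space of codimension two. Equations (\ref{c1}) and (\ref{c2}) are independent, so they define this space. Thus \emph{Eqs.~(\ref{c0}), (\ref{c1}) and (\ref{c2}) are necessary and sufficient for linearizability up to order two.}

As an illustration, take the equation of Ref.~\cite{kpr} as it stands, with $\Theta_n=0$ for $n\ge2$. Equation (\ref{c1}) forces $\alpha_1=\alpha_2$ or $\alpha_4=2\alpha_1$. Equations (\ref{c2}) and (\ref{c0}) then leave three lines,
$$
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=\kappa(1,1,1,1),\qquad \kappa(0,2,-1,0),\qquad \kappa(3,4,4,6).
$$

The first line belongs to the Burgers hierarchy. For the second, choose $c=\epsilon c_1k$ and $\omega=k^2$, and put $a=1+\epsilon c_1u$. Then $\cT_k=aD$ and $L=D(u^2/a+u_x/a^2)$, a linearizable equation known from Ref.~\cite{fy}. The local transformation $\tilde u=(1-a^{-2})/(2\epsilon c_1)$ turns it into
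$$
\tilde u_t=2\tilde u\tilde u_x+(1-2\epsilon c_1\tilde u)\tilde u_{xx}+\epsilon c_1\tilde u_x^2 ,
$$
which is the second line with $c_1=-3\kappa$.

On the third line the equation is a conservation law. Suppose it were linearizable up to order three. Applying (b) order by order to the conserved density $\bar u-u$, we get $\rho(u)=u+\cO(\epsilon^4)$. With $\theta=\epsilon\kappa u$, the first two of Eqs.~(\ref{omegas}) give $f''=2(1+9\theta)$ and $a=(1+12\theta)/(1+9\theta)$ to this order. The third then requires
$$
6\epsilon\kappa=6\epsilon\kappa\,\frac{(1+12\theta)(1+6\theta)}{(1+9\theta)^2}+\cO(\epsilon^4)=6\epsilon\kappa-54\epsilon^3\kappa^3u^2+\cO(\epsilon^4),
$$
so that $\kappa=0$. Hence \emph{the equation $u_t=B+\epsilon\Theta_1$ is linearizable up to order three only on the first two lines, and there it is linearizable to all orders.}

\section{Viscous Conservation Laws}

Following Ref.~\cite{alm}, consider
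\begin{equation}
u_t=DJ,\qquad J=u^2+\delta\,a(u)u_1+\sum_{k\ge2}\delta^kJ_k .
\label{visc}
\end{equation}
Each $J_k$ is a polynomial in $u_1,u_2,\dots$ with $k$ derivatives in every term. Its coefficients, and the \emph{viscous central invariant} $a$, are smooth functions of $u$ on an interval where $a\neq0$. The law is \emph{integrable} if, for every smooth $f$, it commutes with a conservation law whose current is $f(u)+\cO(\delta)$, graded in the same way.

We use one result of Ref.~\cite{alm}, Sec.~3. Substitutions $u\to u+\delta^kD\chi$, where $k\ge2$ and $\chi$ has $k-1$ derivatives, bring any law (\ref{visc}) to a form in which no $J_k$ depends on $u_1$. We call this form \emph{reduced}. These substitutions preserve $a$ and integrability. The conjecture of Ref.~\cite{alm}, Sec.~4, is that $a$ determines a reduced integrable law and its commuting flows.

\medskip
\emph{Existence.} We adapt the construction of Sec.~II to smooth functions $g$. In this paragraph and the next two, let
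$$
G_g=\Big[\exp\Big(\sum_{j\ge1}\frac{\delta^jw_j}{(j+1)!}\,\partial_s^{\,j+1}\Big)g(s)\Big]_{s=w}=g(w)+\frac\delta2\,g''(w)w_1+\cdots,
$$
and let $T_g$ be the evolutionary derivation with $T_gw=DG_g$. For polynomial $g$ we have $G_g=e^{-q/\delta}g(\delta D)e^{q/\delta}$, so $T_gG_{\tilde g}=T_{\tilde g}G_g$ for polynomials $g,\tilde g$. At each order in $\delta$, this identity involves only finitely many derivatives of $g$ and $\tilde g$ at the point $w$. It therefore holds for all smooth functions, and the $T_g$ commute.

Put $h=1/a$, $W_f=G_{fh}/G_h$ and $\cS_f=T_{fh}-W_fT_h$. The expression
$$
G_h\,\cS_fW_g=T_{fh}G_{gh}-W_g\,T_hG_{fh}-W_f\,T_hG_{gh}+W_fW_g\,T_hG_h
$$
is symmetric in $f$ and $g$. Hence $\cS_fW_g=\cS_gW_f$, and $[\cS_f,\cS_g]=(\cS_gW_f-\cS_fW_g)T_h=0$.

Write $\cD$ and $U$ for $\cS_f$ and $W_f$ when $f(s)=s$. At $\delta=0$ we have $U=w$ and
$$
\cD w_j=D^{j+1}(wh)-wD^{j+1}h=h(w)w_{j+1}+(\text{terms in }w,\dots,w_j).
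$$
So the substitution $\sigma:u_j\mapsto\cD^jU$ is triangular at $\delta=0$, with diagonal entries $h^j\ne0$. It is therefore invertible. It respects the grading and turns $D$ into $\cD$. The derivations $\sigma^{-1}\cS_f\sigma$ commute with one another and with $D$. Since $\cS_fU=\cD W_f$, they are the conservation laws with currents $\sigma^{-1}(W_f)$. Finally, $W_f=f(U)+\frac\delta2f''w_1+\cO(\delta^2)$ and $\cD U=hw_1+\cO(\delta)$, so
\begin{equation}
\sigma^{-1}(W_f)=f(u)+\frac\delta2\,a(u)f''(u)u_1+\cO(\delta^2).
\label{current}
\end{equation}
For $f=u^2$ this is an integrable law (\ref{visc}) with the prescribed $a$, and it can then be reduced.

\medskip
\emph{Uniqueness.} Assume only that the law (\ref{visc}) has a commuting current $u^3+\cO(\delta)$. Fix a value $u_*$, substitute $u\to u_*+\epsilon u$ and $\delta D\to\epsilon D/a(u_*)$, and expand all coefficients in Taylor series. Each monomial of weight $m$ acquires the factor $\epsilon^m$. We drop the constant and the term $2u_*\epsilon u$, which generates translations. The current becomes $\epsilon^2(G_2+\cO(\epsilon))$, so after a rescaling of time the law has the form (\ref{main}).

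Expand a commuting current $f(u)+\cO(\delta)$ in the same way. By (a), its nonconstant term of lowest weight is a multiple of some $G_m$. Since $G_m$ contains $u^m$, that multiple is the $m$th Taylor coefficient of $f$. This has two consequences. First, $f=0$ forces the current to vanish, so $f$ determines the commuting flow. Second, the choice $f=(u-u_*)^3$, which is a combination of $u^3$, $u^2$, $u$ and $1$, gives a symmetry $F_3+\cO(\epsilon)$. By Theorem 1, all the obstacles vanish.

Now take two such laws, both reduced and with the same $a$. Suppose their expanded currents first differ at relative order $\epsilon^n$, by $\Delta\in\cA_{n+2}$. Every monomial of $\Delta$ has at least two derivatives and no factor $u_1$. Both laws have $Z_n=0$, so Eqs.~(\ref{affine}) and (\ref{split}) give
$$
D\Delta=\lambda F_{n+2}+\gamma R_n+[B,\phi].
$$
All the terms here except $\phi'[B]$ are visibly total derivatives. By (b), $\phi=D\chi$ with $\chi\in\cA_n$. Integrating, we find
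\begin{equation}
\Delta=\lambda G_{n+2}+\gamma r_n+\left(D^2\chi-\chi'[u_2]\right)-\cN\chi,\qquad
\cN\chi=\sum_{i\ge1}\frac{\partial\chi}{\partial u_i}\sum_{l=1}^i\binom{i+1}lu_lu_{i+1-l}.
\label{delta}
\end{equation}
The terms containing $\chi$ have at least two derivatives. By Eq.~(\ref{rn}), the coefficients of $u^{n+2}$ and $u^nu_1$ therefore give
$$
\lambda-\gamma=0,\qquad \tbinom{n+2}2\lambda-\left[\tbinom n2+2n\right]\gamma=0 .
$$
Since $\binom{n+2}2-\binom n2-2n=1$, we have $\lambda=\gamma=0$.

Adding a multiple of $G_n$ to $\chi$ does not change $\Delta$, so we may assume that $\chi$ has no term $u^n$. Suppose $\chi\ne0$, and let $\chi_0$ be its part with the fewest derivatives. The bracket in Eq.~(\ref{delta}) adds two derivatives, while $\cN$ adds one. So the part of $\Delta$ with the fewest derivatives is $-\cN\chi_0$, provided this is nonzero.

As in Ref.~\cite{alm}, order the monomials by the exponents of the $u_i$, starting from the largest $i$. Let $X$ be the highest monomial of $\chi_0$. The terms $l=1$ and $l=i$ in $\cN$ produce a positive multiple of $u_1X$ from $X$. The other terms replace some $u_i$ by two factors of lower index, and so lower a monomial. Hence $u_1X$ cannot cancel, and $\Delta$ depends on $u_1$. This is a contradiction, so $\chi=0$ and $\Delta=0$. The coefficients of the two laws thus agree at every $u_*$, and we have proved the following.

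\medskip\noindent
\textbf{Theorem 2.} \emph{For every smooth nonvanishing $a(u)$ there is exactly one reduced integrable law (\ref{visc}). It is the reduced form of the current (\ref{current}) with $f=u^2$, and it is the only reduced law with this $a$ that has a commuting current $u^3+\cO(\delta)$. Its commuting flows are determined by their leading terms $f$. Its expansion about any constant state is linearizable to all orders.}

\medskip
As a check, Eq.~(\ref{disp}) with $f=s^2$ gives $(a^n)^{(n-1)}/n!$ for the coefficient of $\delta^nu_n$ in $J$. For $n=2,3,4$, these are the values computed in Ref.~\cite{alm}.

\section{Final Remarks}

Our first remark concerns fronts. The linear equation for $e^q$ has the solutions $e^q=\sum_iA_ie^{k_ix+\omega(k_i)t}$. Applying $E$ to both sides multiplies the $i$th term by $e^{c(k_i)v}$ and replaces $e^q$ by $e^v$. In the variables (\ref{af}), the multi-front solutions $u=v_x$ of $u_t=L$ are therefore given, to all orders, by
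\begin{equation}
\sum_iA_i\exp\left[\frac{s_ix+f(s_i)t-v}{a(s_i)}\right]=1 .
\end{equation}
Up to a local transformation, this formula covers every linearizable equation (\ref{main}).

Our second remark concerns the scope of the results. We make no claim about convergence of the series, and the dispersive case $a=0$ is not treated. Some restriction on the time dependence in Theorem 1(iii) is unavoidable, since any two flows are formally conjugate through their own solution operators. At first order such a conjugacy has symbols containing $(e^{2e_2t}-1)/e_2$, which is not a polynomial in $t$. The corrections of Ref.~\cite{vz}, obtained by solving a driven equation in time, are likewise not required to be admissible, so they do not conflict with Theorem 1.

\end{document}
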